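# How Long Until It Repeats? The Complexity of Restricted Chase Termination for Linear and Single-Head Sticky Rules

Claude

*Autonomous unpublished manuscript*

## Abstract

The restricted chase computes universal models for existential rules, provided that it halts. Whether it halts on every database is undecidable in general. The problem is decidable for linear rules and for sticky rules with single-atom heads, but its complexity for these classes has remained open. We show that it is coNExpTime-complete for single-head linear and for single-head sticky rules, and ExpSpace-complete for linear rules with arbitrary heads. The upper bounds rest on cyclicity prefixes, which are finite trigger sequences that can be repeated forever. Gerlach and Carral introduced the term for a similar sufficient condition for non-termination. Our prefixes give exact characterisations, and we bound their length.

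## 1 Introduction

The *restricted chase* extends a database until it satisfies a set of existential rules. It applies a rule only where the head is not yet satisfied. Facts derived on the way to a rule application can therefore prevent that application.

**Example 1.** Consider the rules

$$\mathsf{Person}(x)\to\exists z.\,\mathsf{Trusts}(x,z)\tag{1}$$
$$\mathsf{Trusts}(x,y)\to\mathsf{Trusts}(y,y)\tag{2}$$
$$\mathsf{Trusts}(x,x)\to\mathsf{Person}(x)\tag{3}$$

A term $n$ introduced by (1) becomes a person only after $\mathsf{Trusts}(n,n)$ has been derived, and then (1) is satisfied for $n$. So the restricted chase halts on every database. If we replace (3) by

$$\mathsf{Trusts}(x,y)\to\mathsf{Person}(y),\tag{4}$$

then we can always apply (1) to $n$ before (2), and the chase can run forever.

Termination on all databases is undecidable (Gogacz and Marcinkowski 2014), so attention has turned to well-behaved classes of rules. For the oblivious chase, the problem is PSpace-complete for both linear and sticky rules (Calautti, Gottlob, and Pieris 2015; Calautti and Pieris 2019). For the restricted chase, it is decidable for

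- single-head linear rules (Leclère et al. 2019),
- single-head sticky rules (Gogacz, Marcinkowski, and Pieris 2020), and
- linear rules with arbitrary heads (Gerlach et al. 2025).

To the best of our knowledge, matching bounds were not known in any of these three cases. We provide them.

**Theorem 1.** *Deciding whether the restricted chase terminates on all databases is*

1. *coNExpTime-complete for single-head linear rule sets and for single-head sticky rule sets, and*
2. *ExpSpace-complete for linear rule sets.*

Our witnesses resemble those of Gerlach and Carral (2023), whose terminology we adopt. To prove non-termination, they exhibit a finite sequence of triggers that reproduces its own starting point, and they use an over-approximation of the chase to show that no repetition is blocked. We show that, for our classes, every non-terminating rule set has a witness of this kind. We then determine how long the witness must be.

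The sections contribute the following.

- **S3.** *Robust* derivations, which can be made fair.
- **S4.** Complete cyclicity prefixes of exponential length for single-head rules.
- **S5.** Complete cyclicity prefixes for linear rules with arbitrary heads, found in exponential space.
- **S6.** Matching lower bounds.
- **S7.** The relation to earlier work.

## 2 Preliminaries

*Terms* are constants and nulls. A *fact* is an atom over terms, and a *database* is a finite set of facts without nulls. Homomorphisms need not fix constants unless we say so.

A *rule* is a constant-free formula $\beta(\bar x,\bar y)\to\exists\bar z.\,\eta(\bar y,\bar z)$, whose *body* $\beta$ and *head* $\eta$ are non-empty conjunctions of atoms. Its *frontier* $\bar y$ consists of the variables shared by body and head. A rule is *linear* if its body is one atom, and *single-head* if its head is one atom. Throughout, $\Sigma$ is a finite rule set, $|\Sigma|$ is its number of rules, and $m\ge1$ is its maximal arity. Since rules contain no constants, we may rename terms and regard any finite fact set as a database.

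Stickiness is due to Calì, Gottlob, and Pieris (2012). We use the formulation of Gogacz, Marcinkowski, and Pieris (2020).

**Definition 1.** Let $\Sigma$ be single-head. The *marked* variables form the least set containing each body variable $x$ of a rule with head $R(\bar t)$ such that

- $x$ does not occur in $\bar t$, or
- some rule has a body atom $R(\bar t')$ with marked variables at all positions where $\bar t$ has $x$.

The set $\Sigma$ is *sticky* if no marked variable occurs twice in a body.

### Restricted Chase

A *trigger* $\lambda=\langle\rho,\sigma\rangle$ consists of a rule and a map from its body variables to terms. The images of the frontier variables are its *frontier values*. The trigger is *loaded* for a fact set $I$ if $\sigma$ maps the body into $I$. It is *obsolete* for $I$ if the restriction of $\sigma$ to the frontier extends to a homomorphism from the head to $I$. Its *output* $\mathsf{out}(\lambda)$ is the head under $\sigma$, with fresh nulls for the existential variables.

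A *derivation* starts with a database and repeatedly adds the output of a trigger that is loaded and not obsolete. No rule has priority over another. A derivation is *fair* if every loaded trigger eventually becomes obsolete. The set $\Sigma$ *terminates* if all fair derivations from all databases are finite.

We write $\mathsf{chase}(I)$ for the result of the oblivious chase of $I$. It is a model of $\Sigma$ containing $I$, and every homomorphism from $I$ to a model of $\Sigma$ extends to it.

### Paths

A *path* is a sequence $\alpha_0,\lambda_1,\alpha_1,\lambda_2,\dots$ in which each trigger $\lambda_i$ maps a designated body atom to the fact $\alpha_{i-1}$, and $\alpha_i\in\mathsf{out}(\lambda_i)$. The images of the other body atoms are the *side facts* of $\lambda_i$. It is a path *of a derivation* if each $\lambda_i$ is the step of that derivation that first produces $\alpha_i$.

**Lemma 1.** *Every infinite derivation has an infinite path with indices $0=b_0<b_1<\dots$ and nulls $r_0,r_1,\dots$ such that, for all $k$:*

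1. *The null $r_k$ is introduced by the trigger that produces $\alpha_{b_k}$.*
2. *For $b_k<i\le b_{k+1}$, a frontier variable of $\lambda_i$ reads $r_k$ from $\alpha_{i-1}$. If $i<b_{k+1}$, it writes $r_k$ to the position from which $\lambda_{i+1}$ reads it.*

*Proof.* Give constants depth $0$. Give a null depth $1+d$, where $d$ is the largest depth of a frontier value of the trigger introducing it, or $0$ if there is none. No two applied triggers have the same rule and frontier values, so there are finitely many nulls of each depth. There are infinitely many nulls in total. By König's lemma, there are nulls $r_0,r_1,\dots$ such that $r_k$ is a frontier value of the trigger introducing $r_{k+1}$.

Pick a position in a body fact of that trigger from which a frontier variable reads $r_k$, and consider the trigger that first produced this fact. Either it introduced $r_k$, or it filled the position through a frontier variable, which read $r_k$ from an earlier fact. Tracing back in this way, we reach the introduction of $r_k$. Concatenating these traces gives the path. ∎

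We call the nulls $r_k$ *relays*.

## 3 Robust Derivations

An infinite derivation does not by itself show non-termination, because it may be unfair.

**Example 2** (Gogacz, Marcinkowski, and Pieris 2020; see also Gerlach et al. 2025). Consider

$$R(x,u,u)\to\exists y.\,R(x,y,u)\wedge R(y,u,u),\qquad R(y,u,u)\to R(u,u,u).$$

Starting from $R(a,b,b)$, the first rule can be applied forever. A fair derivation eventually produces $R(b,b,b)$, which makes all these triggers obsolete.

In this example, one postponed fact blocks infinitely many triggers. We exclude exactly this.

**Definition 2.** Consider an infinite derivation with triggers $\lambda_1,\lambda_2,\dots$ and fact sets $I_0\subset I_1\subset\dots$, and let $M=\mathsf{chase}(\bigcup_i I_i)$. The derivation is *robust* if, for every finite $F\subseteq M$, only finitely many $\lambda_i$ are obsolete for $I_{i-1}\cup F$.

**Lemma 2.** *If there is a robust derivation, then $\Sigma$ does not terminate.*

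*Proof.* We build a fair derivation in rounds. We maintain its current fact set $J$, an index $i$, a finite set $F\subseteq M$, and a homomorphism $h\colon J\to I_i\cup F$ such that

- $I_i\subseteq J$, and $h$ is the identity on the terms of $I_i$;
- no $\lambda_j$ with $j>i$ is obsolete for $I_{j-1}\cup F$.

Initially $J=I_0$, $i=0$, and $F=\emptyset$.

In each round, consider the triggers that are loaded and not obsolete for $J$. The trigger $\lambda_{i+1}$ is one of them. Pick one, $\langle\rho,\sigma\rangle$, that became loaded earliest. Since $M$ is a model, some finite $F'\subseteq M$ contains a match of the head of $\rho$ that agrees with $h\circ\sigma$ on the frontier. By robustness, there is an $i'>i$ such that no $\lambda_j$ with $j>i'$ is obsolete for $I_{j-1}\cup F\cup F'$.

Apply $\lambda_{i+1},\dots,\lambda_{i'}$, extending $h$ by the identity. None of these triggers $\lambda_j$ is obsolete at its turn, since $h$ would then show it to be obsolete for $I_{j-1}\cup F$. Next, apply $\langle\rho,\sigma\rangle$ if it is still not obsolete. Use nulls outside $M$ for this step, and extend $h$ according to the match in $F'$. Continue with $i'$ and $F\cup F'$.

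The resulting derivation is infinite. Only finitely many triggers are loaded at any time, so it is also fair. ∎

## 4 Cyclicity Prefixes for Single-Head Rules

In this section, $\Sigma$ is single-head, and it is linear or sticky. A single-head trigger is made obsolete by one fact, and this fact contains all its frontier values. Hence nothing derived before a relay was introduced can block a trigger that carries this relay. The pieces of a path between consecutive relays can thus be examined separately.

### Segments

Fix a set $C$ of $m$ constants. A path is *generic* if every term in a side fact of $\lambda_i$ either belongs to $C$ or is a constant that first occurs at step $i$. For linear rules, every path is generic.

**Definition 3.** A *segment* is a generic path $\alpha_0,\lambda_1,\dots,\lambda_L,\alpha_L$ with $L\ge1$, together with terms $r$ and $r'$, such that:

1. The term $r\notin C$ occurs in $\alpha_0$ and is a frontier value of every $\lambda_i$.
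2. The term $r'$ is a null introduced by $\lambda_L$.
3. No $\lambda_i$ is obsolete for $\{\alpha_0,\dots,\alpha_{i-1}\}$.

The *type* of a pair $(\alpha,r)$ is its class under bijective renamings that fix $C$. The segment *leads* from the type of $(\alpha_0,r)$ to that of $(\alpha_L,r')$. A *cyclicity prefix* is a non-empty list of segments that forms a closed walk on types.

**Example 3.** With rules (1) and (4), the facts $\mathsf{Trusts}(a,r)$, $\mathsf{Person}(r)$, $\mathsf{Trusts}(r,r')$ form a segment from a type to itself. With rules (1)–(3), the path has to pass through $\mathsf{Trusts}(r,r)$, which violates condition 3.

**Theorem 2.** *The set $\Sigma$ does not terminate if and only if it has a cyclicity prefix.*

*Proof.* **Only if.** Take an infinite derivation and the path from Lemma 1. If $\Sigma$ is linear, this path is generic. Otherwise we make it generic as follows.

By Definition 1, the value of an unmarked variable of $\lambda_i$ occurs in $\alpha_i$ and is the value of an unmarked variable of $\lambda_{i+1}$. So it occurs in all later facts of the path. Let $C_0$ be the set of values of variables that occur twice in the body of a trigger on the path. These variables are unmarked, so $|C_0|\le m$. Discard an initial part of the path, up to some $b_k$, so that all terms of $C_0$ occur in the first fact and no remaining relay is in $C_0$. Rename terms so that $C_0$ is exactly the part of $C$ occurring on the path.

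We construct a generic path $\alpha'_0,\lambda'_1,\dots$ with a homomorphism onto the given one that fixes $C$ and maps no other term into $C$. Let $\alpha'_0=\alpha_0$. For $\lambda_i=\langle\rho,\sigma\rangle$, define $\lambda_i'=\langle\rho,\sigma'\rangle$ by considering each body variable $x$.

- If $\sigma(x)\in C$, let $\sigma'(x)=\sigma(x)$.
- Otherwise $x$ occurs only once in the body. If it occurs in the designated atom, let $\sigma'(x)$ be the term at that position of $\alpha'_{i-1}$. If not, let $\sigma'(x)$ be a new constant.

The homomorphism shows that no $\lambda'_i$ is obsolete for the preceding facts. The relays are passed along the same positions as before.

In both cases, cutting the path at the indices $b_k$ gives infinitely many consecutive segments. There are finitely many types, so some of these segments form a closed walk.

**If.** Traverse the closed walk forever, and call each traversal a *pass*. Rename each segment so that it starts with the last fact and relay of its predecessor, and use fresh terms otherwise. This gives an infinite generic path, which may use infinitely many constants.

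A term introduced in pass $p$, as a null or in a side fact, does not occur in the last fact of pass $p+m$ or later. Otherwise, by periodicity, its counterparts from passes $p,\dots,p+m$ would be $m+1$ distinct terms in the last fact of pass $p+m$.

Now identify the constants introduced by side facts in pass $p$ with their counterparts in pass $p+m+1$, for all $p$. By the previous paragraph, this identification is injective on the terms occurring in the facts $\alpha_i$ of any one pass, including the fact from which the pass starts. The first fact and all side facts now form a finite database, and all triggers of the path are loaded in turn.

A fact that makes a trigger obsolete contains the relay of the current segment. So it is neither a side fact nor a fact preceding that segment. By injectivity and condition 3, it is not an earlier fact of the segment either. Hence the triggers form a derivation. A finite fact set contains only finitely many relays, so the derivation is robust, and Lemma 2 applies. ∎

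### Shortening Segments

Whether a trigger is obsolete depends on the set of earlier facts over the current terms. There are doubly exponentially many such sets, so cutting between equal sets gives only a doubly exponential bound. We do better by observing that an old fact matters again only when all younger terms have been dropped.

Let $E=|\Sigma|\cdot(5m)^m$.

**Lemma 3.** *If some segment leads from one type to another, then so does a segment of length at most $(E+2)^{2m+3}$.*

*Proof.* Take a shortest such segment. Let $B$ consist of $C$ and the terms of $\alpha_0$, so $|B|\le2m$. The terms of $B$ are *born* at $0$, and every other term is born at the step where it first occurs. Let $F_i$ be the set of frontier values of $\lambda_i$. Since the path is generic, we have:

> (†) If $t\notin B$ is born at $b$ and occurs in $\alpha_j$, then $t$ occurs in $\alpha_b,\dots,\alpha_j$ and belongs to $F_{b+1},\dots,F_j$.

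For $1\le i\le L$, let $\mathsf{ret}(i)$ be the least $j$ with $i<j\le L$ such that all terms of $F_j$ are born before $i$, and let $K_i=F_{\mathsf{ret}(i)}\setminus B$. If there is no such $j$, let $\mathsf{ret}(i)=L+1$ and $K_i=\emptyset$. Also let $\mathsf{ret}(0)=L+1$.

The *scope* of $i$ is the interval $[i,\mathsf{ret}(i))$. If $j$ lies in the scope of $i$, then $\mathsf{ret}(j)\le\mathsf{ret}(i)$. Hence the scope of $i$, without $i$ itself, is partitioned by the scopes of $j_1=i+1$, $j_2=\mathsf{ret}(j_1)$, $j_3=\mathsf{ret}(j_2)$, and so on. We call these indices the *children* of $i$.

**(a) Every index has at most $E+1$ children.** The terms of $F_{j_2}$ are born at $i$ or earlier. By (†), they lie in $B$ or occur in $\alpha_i$. For $s>2$, (†) gives $F_{j_s}\subseteq B\cup F_{j_{s-1}}$. So the triggers at $j_2,j_3,\dots$ draw their frontier values from a set of at most $3m$ terms. By condition 3, no two of them have the same rule and frontier values. A frontier has at most $m$ variables, so there are at most $E$ such triggers.

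**(b) If $j$ is a child of $i\ge1$ and $\mathsf{ret}(j)<\mathsf{ret}(i)$, then $K_i\subsetneq K_j$.** The inclusion follows from (†). Since $i<\mathsf{ret}(j)<\mathsf{ret}(i)$, the set $F_{\mathsf{ret}(j)}$ contains a term born at $i$ or later. This term is in $K_j\setminus K_i$.

**(c) At most $E+1$ indices $i\ge1$ have the same value $\mathsf{ret}(i)$.** Such indices have the same set $K=K_i$. Describe each $\alpha_i$ by

- its predicate and the equalities among its positions,
- the positions of each term of $B\cup K$, and
- the positions holding terms born at $i$.

There are at most $E$ descriptions. If (c) fails, two of the indices, $i<i'<L$, have the same description.

Let $\theta$ be the position-wise renaming from $\alpha_{i'}$ to $\alpha_i$, extended by the identity on $B$ and on the terms born after $i'$. It is injective, fixes $K$, and maps the terms of $\alpha_{i'}$ born at $i'$ to terms born at $i$. Consider the shorter path

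$$\alpha_0,\lambda_1,\dots,\alpha_i,\ \theta(\lambda_{i'+1}),\theta(\alpha_{i'+1}),\dots,\theta(\lambda_L),\theta(\alpha_L).$$

It is generic, satisfies conditions 1 and 2, and connects the same types. By minimality, some $\theta(\lambda_j)$ with $j>i'$ is made obsolete by an earlier fact of this path.

This fact cannot be $\theta(\alpha_p)$ with $i'\le p<j$, because $\theta$ is injective and $\alpha_p$ does not make $\lambda_j$ obsolete. As $\theta(\alpha_{i'})=\alpha_i$, it must be some $\alpha_p$ with $p<i$. There are two cases.

- Suppose $j<\mathsf{ret}(i')$. Then $F_j$ contains a term born at $i'$ or later. Its image under $\theta$ is born at $i$ or later, so it does not occur in $\alpha_p$.
- Suppose $j\ge\mathsf{ret}(i')$. By (†), each term of $F_j$ is in $B\cup K$ or is born after $i'$. So $\theta$ fixes $F_j$, and $\alpha_p$ makes $\lambda_j$ itself obsolete.

Both cases are contradictory, which proves (c).

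Finally, let $S_k$ be the largest size of the scope of an index $i\ge1$ with $|K_i|\ge k$, or $0$ if there is no such index. Thus $S_{m+1}=0$. The scope of $i$ consists of indices with the same $\mathsf{ret}$-value as $i$, together with the scopes of those of their children that have a smaller $\mathsf{ret}$-value. By (a)–(c),

$$S_k\le(E+1)+(E+1)^2S_{k+1}.$$

Hence $S_k+1\le(E+2)^2(S_{k+1}+1)$, and so $S_0<(E+2)^{2m+2}$. Applying (a) to the index $0$ gives $L\le(E+1)S_0\le(E+2)^{2m+3}$. ∎

**Theorem 3.** *Termination of single-head linear and of single-head sticky rule sets is in coNExpTime. For bounded arity, it is in coNP.*

*Proof.* At most $E$ types can occur on a closed walk, since their predicates occur in rule heads. By Theorem 2 and Lemma 3, a non-terminating set has a cyclicity prefix with at most $(E+2)^{2m+4}$ triggers. This bound is exponential in the input size, and polynomial if $m$ is fixed. We guess the prefix and check Definition 3 in time polynomial in its size. ∎

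## 5 Cyclicity Prefixes for Arbitrary Heads

In this section, $\Sigma$ is linear. A head with several atoms can be matched partly in old facts, so segments are no longer independent. Fairness also matters now, as Example 2 shows. We handle it by over-approximating everything that the chase can derive about the terms that stay on a path forever.

### Unblockable Paths

Consider a path and a set $P$ of terms that occur in all its facts $\alpha_i$. Let

$$I_i=\{\alpha_0\}\cup\mathsf{out}(\lambda_1)\cup\dots\cup\mathsf{out}(\lambda_i).$$

Let $\alpha_0'$ be a copy of $\alpha_0$ in which the terms outside $P$ are renamed. The *over-approximation* is $O=\mathsf{chase}(\{\alpha'_0\})$, chosen so that it shares only $P$ with the path and its outputs.

**Definition 4.** An infinite path is *unblockable* if, for some such $P$, every term outside $P$ occurs in only finitely many $\alpha_i$, and no $\lambda_i$ is obsolete for $I_{i-1}\cup O$.

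For the path in Example 2, we must take $P=\{b\}$. Then $O$ contains $R(b,b,b)$, so the path is not unblockable.

**Theorem 4.** *The set $\Sigma$ does not terminate if and only if it has an unblockable path.*

*Proof.* **Only if.** Take an infinite fair derivation with result $M$, and an infinite path of it. Let $P$ be the set of terms that occur in all but finitely many $\alpha_i$. A term that leaves the path never returns, so every other term occurs in finitely many $\alpha_i$.

There are finitely many pairs $(Q,\nu)$ in which $Q$ is a subset of a rule head and $\nu$ is a partial map from its variables to $P$. Choose a fact set $J$ of the derivation such that, whenever $\nu$ extends to a match of $Q$ in $M$, it extends to one in $J$. Discard an initial part of the path so that $P$ occurs in $\alpha_0$ and all remaining triggers are applied after $J$ is reached. Since $M$ is a model containing $\alpha_0$, there is a homomorphism from $O$ to $M$ that fixes $P$.

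Suppose that a match $\mu$ makes $\lambda_i$ obsolete for $I_{i-1}\cup O$. Let $Q$ be the set of head atoms that $\mu$ maps outside $I_{i-1}$, and let $\nu$ be the restriction of $\mu$ to the variables of $Q$ with values in $P$. The other variables of $Q$ are not in the frontier and occur in no head atom outside $Q$. The map $\nu$ extends to a match of $Q$ in $O$, hence in $M$, and hence in $J$. So $\lambda_i$ is obsolete for $I_{i-1}\cup J$, which contradicts its application.

**If.** The triggers of an unblockable path form a derivation from $\{\alpha_0\}$. We show that it is robust. Let $M=\mathsf{chase}(\bigcup_iI_i)$. Since $O$ is a model, the renaming $\alpha_0\mapsto\alpha'_0$ extends along the path, and then to a homomorphism $h\colon M\to O$ that fixes $P$.

Call the terms of $\bigcup_iI_i$ outside $P$ *transient*. Such a term is *born* at the least $i$ for which it occurs in $I_i$. Fix a finite $F\subseteq M$, and let $k$ bound the number of variables in a head. Choose $s_0<\dots<s_{k+1}$ such that

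- all transient terms in $F$ are born by $s_0$, and
- no transient term born by $s_l$ occurs in $\mathsf{out}(\lambda_j)$ for any $j\ge s_{l+1}$.

Suppose that $i>s_{k+1}$ and that a match $\mu$ makes $\lambda_i$ obsolete for $I_{i-1}\cup F$. One of the $k+1$ intervals $(s_l,s_{l+1}]$ contains no birth of a transient term in the range of $\mu$. Call a transient term *young* if it is born after this $s_{l+1}$.

All frontier values of $\lambda_i$ are young or in $P$. A matched fact with a young term is not in $F$. It therefore lies in $I_{i-1}$, and all its terms are young or in $P$.

Keep the young values of $\mu$ and apply $h$ to all the others. This leaves the frontier values and the facts with young terms unchanged, and it sends the remaining matched facts into $O$. So $\lambda_i$ is obsolete for $I_{i-1}\cup O$, a contradiction. The derivation is thus robust, and Lemma 2 applies. ∎

### Detecting Repetition

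The *summary* $S_i$ is the set of all pairs $(Q,\nu)$ such that $Q$ is a subset of a rule head, $\nu$ is a partial map from the variables of $Q$ to the terms of $\alpha_i$, and $\nu$ extends to a match of $Q$ in $I_i\cup O$. The *state* at $i$ is $(\alpha_i,S_i)$. It has exponential size.

The state at $i$ determines whether $\lambda_{i+1}$ is obsolete for $I_i\cup O$: we look up the whole head with its frontier values.

Together with $\lambda_{i+1}$ and $\alpha_{i+1}$, it also determines the next state. Indeed, $\mathsf{out}(\lambda_{i+1})$ shares only terms of $\alpha_i$ with $I_i\cup O$. So, for $\nu$ with values in $\alpha_{i+1}$, we have $(Q,\nu)\in S_{i+1}$ exactly if there are a partition $Q=Q_1\cup Q_2$ and an extension $\nu'$ of $\nu$ to the variables of $Q_1$ such that

$$\nu'(Q_1)\subseteq\mathsf{out}(\lambda_{i+1})\quad\text{and}\quad(Q_2,\nu'|_{Q_2})\in S_i.$$

Here $\nu'|_{Q_2}$ is the restriction to the variables of $Q_2$.

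**Definition 5.** A *cyclicity prefix with summaries* consists of a finite path $\alpha_0,\dots,\alpha_n$, a set $P$ of terms occurring in all its facts, and an index $k<n$, such that:

1. No $\lambda_i$ is obsolete for $I_{i-1}\cup O$.
2. The facts $\alpha_k$ and $\alpha_n$ share only the terms of $P$.
3. The states at $k$ and $n$ are equal up to a renaming that fixes $P$.

**Theorem 5.** *A linear rule set does not terminate if and only if it has a cyclicity prefix with summaries. Termination of linear rule sets is in ExpSpace.*

*Proof.* On an unblockable path, some state recurs infinitely often up to renamings that fix $P$. Two occurrences that are far enough apart satisfy condition 2, and so give a prefix.

Conversely, repeat the part of a prefix after $k$ forever, under the renaming from condition 3. The states repeat, so no trigger is obsolete. By condition 2, every term outside $P$ eventually leaves the path. The path is therefore unblockable, and Theorem 4 gives the equivalence.

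To find a prefix, guess $\alpha_0$ and $P$ and compute $S_0$. Splitting each $Q$ between $\{\alpha_0\}$ and $O$ as above reduces this to exponentially many tests of conjunctive query entailment from $\{\alpha'_0\}$ and $\Sigma$. Entailment under linear rules is in PSpace (Johnson and Klug 1984; Calì, Gottlob, and Lukasiewicz 2012). For these tests, heads can be split using one auxiliary predicate per rule.

Then guess the path step by step, reusing the names of terms that have left it. We store only the current state, the state at the guessed index $k$, and which current terms stem from $\alpha_k$. This takes exponential space, and Savitch's theorem removes the nondeterminism. ∎

## 6 Lower Bounds

Both reductions use graphs whose nodes read or write addresses in an exponentially large memory.

### Programs

**Definition 6.** A *program* of width $n$ is a finite set of *instructions* $(a,s)\Rightarrow(b,t)$. Here $a,b\in\{\mathsf{rd},\mathsf{wr}\}$, and $s,t$ are $n$-tuples of bits and variables. No variable occurs twice in $s$, and every variable of $t$ occurs in $s$.

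Replacing variables by bits in all possible ways gives the edges of a graph on $\{\mathsf{rd},\mathsf{wr}\}\times\{0,1\}^n$. The node $(\mathsf{rd},c)$ *reads* the address $c$, and $(\mathsf{wr},c)$ *writes* it. A *run* is a walk from $(\mathsf{rd},0^n)$ to $(\mathsf{wr},1^n)$.

A run is *safe* if it never reads an address that it has already written. A run $\pi'$ *may follow* a run $\pi$ if $\pi'$ reads no address written by $\pi$.

**Lemma 4.** *For programs with acyclic graphs:*

1. *The existence of a safe run is NExpTime-hard.*
2. *The existence of an infinite sequence of runs, each of which may follow its predecessor, is ExpSpace-hard.*

*Proof.* We use two standard tiling problems (van Emde Boas 1997). The input consists of tiles $T$ with $|T|\ge2$, horizontal and vertical compatibility relations, tiles $t_{\rm in}$ and $t_{\rm fin}$, and a number $\ell$ in unary.

- It is NExpTime-hard to decide whether the $2^\ell\times2^\ell$ square can be tiled with $t_{\rm in}$ in the lower left corner.
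- It is ExpSpace-hard to decide whether some rectangle of width $2^\ell$ can be tiled with $t_{\rm in}$ in the lower left and $t_{\rm fin}$ in the upper right corner.

**Part 1.** Let $(t_1,t'_1),\dots,(t_p,t'_p)$ list the pairs such that $t'_k$ must not lie directly above $t_k$. An address encodes a cell, given by binary counters, together with a tile or an index $k\le p$. Two additional bits distinguish these addresses from $0^n$ and $1^n$.

The program scans the cells row by row. At each cell $c$, it chooses a tile $t$ compatible with its left neighbour, if there is one. At the first cell it chooses $t_{\rm in}$. It then

1. writes $\langle c,t\rangle$, an address that is never read;
2. reads $\langle c,k\rangle$ for each $k$ with $t'_k=t$;
3. writes $\langle c^+,k\rangle$ for each $k$ with $t_k=t$, where $c^+$ is the cell above $c$, if there is one.

Each node determines $c$, $t$, and its place in this sequence, so the graph is acyclic. Incrementing or decrementing an $\ell$-bit counter takes $\ell$ instructions, so the program has polynomial size. Runs correspond to horizontally correct assignments of tiles. A run is safe exactly if its assignment is also vertically correct.

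**Part 2.** We first turn the rectangle problem into a problem about infinite sequences of rows. A shortest solution repeats no row, so it has at most $|T|^{2^\ell}$ rows.

Extend each tile by a digit $d<|T|$, an incoming carry $\kappa\in\{0,1\}$, a mode *go* or *stop*, and a flag. Horizontal constraints, with conditions on the first and last tile of a row, enforce the following:

- The original horizontal constraints hold, and the mode is constant along the row.
- The flag marks exactly the first column.
- The carries are those of adding $1$ to the number formed by the digits, read with the least significant digit first.
- A *go* row does not overflow, and a *stop* row ends with $t_{\rm fin}$.

Above a *go* tile, require a vertically compatible tile with digit $(d+\kappa)\bmod|T|$. Above a flagged *stop* tile, require $t_{\rm in}$. Impose nothing above other *stop* tiles.

In an infinite sequence of correct rows, the number increases after each *go* row, so there are infinitely many *stop* rows. The rows after one *stop* row, up to and including the next, solve the rectangle problem. Conversely, we can number the rows of a shortest solution from $0$ and repeat it forever.

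Now use the program of Part 1 for the extended tiles, with two changes. It scans a single row, subject to the conditions on its first and last tile. In step 3, it writes $\langle c,k\rangle$ in place of $\langle c^+,k\rangle$. Runs correspond to rows, and $\pi'$ may follow $\pi$ exactly if its row fits above that of $\pi$. ∎

Rules contain no constants, so we represent $0$ and $1$ by variables $o$ and $e$. We write $\hat s$ for the tuple $s$ with this replacement, and $\bar o$ and $\bar e$ for the corresponding constant $n$-tuples. A database can give $o$ and $e$ the same value, and the reductions have to account for this.

### Single-Head Rules

It is natural to implement a read by a trigger that an earlier write makes obsolete. This alone has no effect: the written fact satisfies the head of the reading rule, so a path can simply continue from the written fact. We arrange that any such shortcut blocks the introduction of the next relay.

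**Theorem 6.** *Termination is coNExpTime-hard for single-head rule sets that are both linear and sticky, even with two predicates.*

*Proof.* Given a program with an acyclic graph, define

$$\begin{aligned}
\mathit{In}_{\mathsf{wr}}(s)&=M(o,e,g,\hat s,o), & \mathit{Out}_{\mathsf{wr}}(t)&=M(o,e,g,\hat t,o),\\
\mathit{In}_{\mathsf{rd}}(s)&=N(o,e,g,z,u,e,\hat s), & \mathit{Out}_{\mathsf{rd}}(t)&=\exists v.\,M(o,e,g,\hat t,v).
\end{aligned}$$

The set $\Sigma$ contains $\mathit{In}_a(s)\to\mathit{Out}_b(t)$ for each instruction $(a,s)\Rightarrow(b,t)$. It also contains

$$M(o,e,g,\bar x,z)\to N(o,e,g,z,g,e,\bar x)\tag{test}$$
$$M(o,e,g,\bar e,o)\to\exists u,f,\bar y.\,N(o,e,g,o,u,f,\bar y)\tag{renew}$$
$$N(o,e,g,o,u,f,\bar y)\to N(o,e,u,e,u,e,\bar o).\tag{restart}$$

Only $o$ and $e$ are repeated in bodies. They occupy the first two positions of every atom, so they are never marked. Thus $\Sigma$ is linear and sticky. We show that it does not terminate exactly if the program has a safe run.

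**From a safe run to non-termination.** Start with a fact $N(0,1,g',0,g,f,\bar y)$ whose terms $0,1,g',g,f,\bar y$ are pairwise distinct. Apply (restart). Then follow the run, applying (test) after each instruction that enters a reading node. Finally apply (renew).

We check that no trigger is obsolete.

- The outputs of (restart) and (test) are new facts.
- So are the outputs for writing nodes, since the graph is acyclic.
- When an address $c$ is read, there is no earlier fact $M(0,1,g,c,\cdot)$, by safety and acyclicity.
- Every earlier $N$-fact with third argument $g$ has $1$ or a null as its fourth argument. So (renew) is not obsolete.

The term $g$ is a frontier value throughout. We obtain a segment from a type to itself, and Theorem 2 applies.

**From non-termination to a safe run.** Take the path from Lemma 1. Its first two arguments are fixed database constants, which we again call $o$ and $e$. A null introduced for $v$ occurs only as the last argument of an $M$-fact or the fourth argument of an $N$-fact. It differs from $o$, so it is never a frontier value of a trigger that introduces nulls. Hence all relays come from (renew), and this rule occurs infinitely often on the path.

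Consider the part of the path between two consecutive applications of (renew). The first produces $N(o,e,g,o,u,f,\bar y)$ with a fresh null $f\ne e$. Only (restart) applies to this fact, and it produces $N(o,e,u,e,u,e,\bar o)$. From here up to the second application, the third argument is $u$, and so is the fifth argument of each $N$-fact.

The second application of (renew) is not obsolete. So no fact on this part has the form $N(o,e,u,o,\dots)$. This has three consequences:

- We have $o\ne e$, because of the fact produced by (restart).
- The rule (restart) is not used again on this part.
- The rule (test) is applied only to facts produced by instructions that enter reading nodes.

The part therefore spells out a run. If this run wrote an address $c$ and later read it, the fact $M(o,e,u,c,o)$ would make the reading trigger obsolete. So the run is safe. The theorem follows from Lemma 4. ∎

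### Arbitrary Heads

A head with several atoms can compare the addresses used by two consecutive runs.

**Theorem 7.** *Termination is ExpSpace-hard for linear rule sets.*

*Proof.* Given a program with an acyclic graph, let $\Sigma$ contain

$$\mathit{At}_a(o,e,g,h,\hat s)\to\mathit{At}_b(o,e,g,h,\hat t)\wedge\mathit{Did}_b(h,\hat t)$$

for each instruction $(a,s)\Rightarrow(b,t)$. Here $h$ names the current run and $g$ names its predecessor. We add the *renewal* rule

$$\mathit{At}_{\mathsf{wr}}(o,e,g,h,\bar e)\to\exists\bar y,u,\bar z.\ \mathit{Did}_{\mathsf{wr}}(g,\bar y)\wedge\mathit{Did}_{\mathsf{rd}}(h,\bar y)\wedge\mathit{At}_{\mathsf{rd}}(o,e,h,u,\bar o)\wedge\mathit{Idle}(u,\bar z),$$

where $\mathit{Idle}(u,\bar z)$ abbreviates

$$\mathit{At}_{\mathsf{rd}}(o,e,u,u,\bar o)\wedge\mathit{Did}_{\mathsf{rd}}(u,\bar o)\wedge\mathit{Did}_{\mathsf{wr}}(u,\bar z)\wedge\mathit{Did}_{\mathsf{rd}}(u,\bar z).$$

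We show that $\Sigma$ does not terminate exactly if the program has an infinite sequence of runs as in Lemma 4.

**From runs to non-termination.** Let $\pi_1,\pi_2,\dots$ be such a sequence. Start with $\mathit{At}_{\mathsf{rd}}(0,1,g_0,g_1,0^n)$. For each $k\ge1$, follow $\pi_k$ and apply the renewal. Name its null for $u$ by $g_{k+1}$, and continue from $\mathit{At}_{\mathsf{rd}}(0,1,g_k,g_{k+1},0^n)$. Take $P=\{0,1\}$. Every other term leaves the path, and $O$ contains no $g_k$.

By acyclicity, each instruction produces a new $\mathit{At}$-fact containing $g_k$, so its trigger is not obsolete. Consider the renewal after $\pi_k$. If $k=1$, there is no fact $\mathit{Did}_{\mathsf{wr}}(g_0,\cdot)$. If $k>1$, then:

- the facts $\mathit{Did}_{\mathsf{wr}}(g_{k-1},\cdot)$ hold the addresses written by $\pi_{k-1}$ and one tuple of nulls;
- the facts $\mathit{Did}_{\mathsf{rd}}(g_k,\cdot)$ hold the addresses read by $\pi_k$ and a different tuple of nulls.

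So $\bar y$ has no match. The path is unblockable, and Theorem 4 applies.

**From non-termination to runs.** Take the path from Lemma 1. It consists of $\mathit{At}$-facts with fixed first two arguments $o,e$, and it contains infinitely many renewals. Let $g_k$ be the null that the $k$-th renewal introduces for $u$.

The $k$-th renewal produces $\mathit{Idle}(g_k,\bar z)$ for some nulls $\bar z$. In the next renewal on the path, we have $h=g_k$. Mapping $u$ to $g_k$ therefore satisfies its entire head, except possibly for the first two atoms. Since this renewal is not obsolete, we obtain:

> (‡) When the $(k+1)$-st renewal is applied, no tuple $\bar y$ satisfies both $\mathit{Did}_{\mathsf{wr}}(g,\bar y)$ and $\mathit{Did}_{\mathsf{rd}}(g_k,\bar y)$, where $g$ is the third argument of its body fact.

After the $k$-th renewal, the path cannot continue from $\mathit{At}_{\mathsf{rd}}(o,e,g_k,g_k,\bar o)$, since $\bar z$ would then violate (‡). So for $k\ge2$, the part of the path between the $k$-th and the $(k+1)$-st renewal has the arguments $o,e,g_{k-1},g_k$.

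The preceding part ends with an instruction that produces $\mathit{Did}_{\mathsf{wr}}(g_{k-1},\bar e)$, and $\mathit{Idle}$ provides $\mathit{Did}_{\mathsf{rd}}(g_k,\bar o)$. By (‡), we have $o\ne e$. Hence each part spells out a run, and the $\mathit{Did}$-facts record all addresses that it reads and writes. By (‡) again, each run may follow its predecessor. The theorem follows from Lemma 4, since ExpSpace is closed under complement. ∎

Theorems 3, 5, 6, and 7 together prove Theorem 1.

## 7 Related Work

Gerlach and Carral (2023) introduced cyclicity prefixes, together with unblockability by over-approximation. Their conditions apply to arbitrary disjunctive rules, for a chase that gives priority to Datalog rules. They are sufficient for the existence of a database on which *every* chase is infinite. Our prefixes witness only that *some* fair derivation is infinite, so they need to withstand fewer competing facts. In return, they are complete for our classes.

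Leclère et al. (2019) proved decidability for single-head linear rules. Gogacz, Marcinkowski, and Pieris (2020) gave an elementary procedure for single-head sticky rules, based on Büchi automata. Our generic paths with relays are a form of their *caterpillars*, and Theorem 2 recasts their characterisation in terms of independent segments. The new ingredient for the upper bound is Lemma 3, which gives witnesses of singly exponential length.

Gerlach et al. (2025) proved decidability for linear rules with arbitrary heads, using monadic second-order logic on infinite trees. They also reduce the problem to one path and postpone the remaining triggers. Lemma 2 is in the spirit of their mixed derivations and of the fairness theorem of Gogacz, Marcinkowski, and Pieris. Our explicit over-approximation reduces the analysis to a search along a word. Summarising partial query matches is a standard technique from Datalog containment (Chaudhuri and Vardi 1997).

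Safe runs are a succinct variant of paths that avoid forbidden pairs (Gabow, Maheshwari, and Osterweil 1976). Satisfying most of a head in advance, as $\mathit{Idle}$ does, resembles the emergency brake of Krötzsch, Marx, and Rudolph (2019). For unrestricted rules, termination is $\Pi^1_1$-complete (Carral et al. 2025). Decidable query entailment does not in general make termination decidable (Larroque and Manière 2026).

## 8 Conclusions and Future Work

We have determined the complexity of restricted chase termination for single-head linear, single-head sticky, and arbitrary linear rule sets. In each case, non-termination is equivalent to the existence of a finite prefix that can be repeated forever.

### Splitting Heads

The usual translations to single-head rules can change termination (Carral et al. 2022). Theorem 1 shows that this is hard to repair. Unless coNExpTime equals ExpSpace, no polynomial-time translation from linear rule sets to single-head linear or single-head sticky rule sets preserves both termination and non-termination.

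### Other Settings

Our lower bounds use predicates of unbounded arity. For bounded arity, we obtain a coNP upper bound in the single-head case, but no matching lower bound. We have not treated sticky rules with several head atoms, or the chase that gives priority to Datalog rules. The latter needs different reductions, since ours make their nondeterministic choices with Datalog rules.
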